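\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}

\newtheorem{thmI}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\od}{\mathrm{od}}
\DeclareMathOperator{\ogw}{OGW}

\title[Homologically non-trivial Lagrangians]{Point-like families of bounding cochains for homologically non-trivial Lagrangians}
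\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct genus zero open Gromov-Witten invariants with any number of boundary point constraints for a relatively spin Lagrangian $L\subset X$ of even dimension $n$ whose class in $H_n(X;\R)$ is not zero. Apart from the regularity of moduli spaces assumed by Kosloff and Solomon, nothing else is required: the cohomology of $L$ is arbitrary and no involution is needed. We deform the Fukaya $A_\infty$ algebra by an interior constraint with integral $\tau$ over $L$ and invert $\tau$. All obstructions then vanish, and there is a point-like family of bounding cochains, unique up to gauge equivalence.

The invariants are Laurent series in $\tau$. For constraints of even degree they have no pole if $L$ has no even cohomology in intermediate degrees. At $\tau=0$ they recover the invariants of Kosloff and Solomon whenever both are defined. We also extend the classification of real bounding pairs to dimensions divisible by four. Examples show that neither the hypothesis $[L]\ne0$ nor the inversion of $\tau$ can be dropped.
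\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Genus zero open Gromov-Witten invariants count $J$-holomorphic disks in a symplectic manifold $X$ that have boundary on a Lagrangian $L$ and pass through given points of $L$ and given cycles in $X$. Disks bubble in codimension one, so the naive count depends on $J$ and on the position of the constraints. In low dimensions an anti-symplectic involution makes the bubbles cancel~\cite{We,So}. In higher dimensions, Solomon and Tukachinsky~\cite{ST21} correct the count with the bounding cochains of Fukaya-Oh-Ohta-Ono~\cite{FOOO} and the superpotential of Fukaya~\cite{Fu}. The central problem is to single out one family of bounding cochains, the point-like family, up to gauge equivalence.

When $n=\dim L$ is even, the parameter $s$ of this family is odd. Kosloff and Solomon~\cite{KS} discard the relation $s^2=0$ and so obtain invariants with arbitrarily many boundary points. They prove existence and uniqueness of the family in two cases. In the first, $L$ is a rational cohomology sphere. In the second, $L$ is spin and fixed by an involution, $n\equiv2\pmod4$, and the intermediate cohomology of $L$ lies in degrees $1\pmod 4$. Kosloff~\cite{Ko} proves open WDVV equations for these invariants and computes them for quadrics. For a graded-commutative parameter, Tukachinsky~\cite{Tu} treats null-homologous $L$ such that $H^j(X)\to H^j(L)$ is onto for $j<n$, and Hirschi and Hugtenburg~\cite{HH} define invariants for arbitrary closed targets once a bounding cochain is given.

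Here we remove all hypotheses on $H^*(L)$ when $[L]\neq0$ in $H_n(X;\R)$. This covers every $L$ with $\chi(L)\ne0$, since $[L]\cdot[L]=\pm\chi(L)$. In the graded-commutative theory the condition $[L]\ne0$ forces invariants with two or more boundary points to vanish~\cite{ST24}. In the non-commutative theory it makes the obstructions disappear, as follows. Choose a closed form $\eta$ on $X$ with $\int_L\eta=1$, and use $\tau\eta$ as an interior constraint. In energy zero the Maurer-Cartan equation is solved by
\[
\bar b=s\,\eta|_L-\frac{\tau}{2s}.
\]
Because $s^2\neq0$, the commutator with the constant term is not zero, and it makes the twisted differential acyclic once $\tau$ is inverted. The equation can then be solved without choosing any primitives. Even when the poles in $\tau$ cancel, the deformation is useful: it shows that the obstructions odd in $s$ vanish automatically.

The non-commutative parameter, the odd part of the Poincar\'e pairing, and the argument for invariance of the superpotential are taken from~\cite{KS}. Cancelling obstructions by interior constraints goes back to~\cite[Theorem~3.8.41]{FOOO}, where restriction to $L$ must be onto in all even degrees. The commutator with an odd matrix is used as a differential, together with an odd trace, in Barannikov's matrix models~\cite{Ba}. A simple pole in the boundary variable, like our term $\tau^2/4s$ below, occurs in the open potentials of type $D$ of Basalaev and Buryak~\cite{BB}.

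\subsection{Statement of the results}

\subsubsection{$A_\infty$ algebras}
Let $(X,\omega)$ be a closed symplectic manifold of real dimension $2n$ with $n\ge2$ even. Let $i:L\to X$ be a closed connected oriented Lagrangian with a relative spin structure. Let $\Pi$ be a quotient of $H_2(X,L;\Z)$ to which $\omega$ and the Maslov index $\mu$ descend, with zero element $\beta_0$. Write $\M_{k+1,l}(\beta)$ for the space of stable disks of class $\beta$ with $k+1$ cyclically ordered boundary points and $l$ interior points, and $evb_j,evi_j$ for its evaluation maps.

As in~\cite{KS,ST22}, we take $J$ from a connected set $\J$ for which these spaces and their one-parameter versions are smooth orbifolds with corners and $evb_0$ is a proper submersion. Real loci of flag varieties, Grassmannians and their products are examples. The proofs of Theorems~\ref{thm:inv}--\ref{thm:real} use this assumption only through the formal properties recalled in Section~\ref{sec:fukaya}. See~\cite{HH} for the construction of such operations on general targets.

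Let $t_0,\dots,t_N$ be graded-commutative variables, let $Q=\R[[t_0,\dots,t_N]]$, and let $\mI_Q$ be its maximal ideal. A \emph{monomial} is an expression $\lambda=T^\beta\prod t_j^{l_j}$ with $\omega(\beta)>0$ or $\beta=\beta_0$. Put $|T^\beta|=\mu(\beta)$ and $\nu(\lambda)=\omega(\beta)+\sum l_j$. Introduce two more variables and a ring,
\[
|s|=1-n,\qquad |\tau|=2-n,\qquad \K=\R((\tau))[s,s^{-1}].
\]
All symbols and forms commute by the Koszul rule, except that the odd variable $s$ commutes with itself, so $s^2\ne0$. Let $\cO$ be one of the rings
\[
\R[s]\subset\R[[\tau]][s]\subset\R((\tau))[s]\subset\K.
\]
Let $R_\cO$ consist of the series $x=\sum_\lambda\lambda x_\lambda$ with $x_\lambda\in\cO$ that have finitely many terms with $\nu(\lambda)$ below any given bound. Define $C_\cO$ in the same way, with forms on $L$ in place of the real coefficients of $x_\lambda$. The \emph{residue} of $x$ is $\bar x=x_1$. Write $x=x^{\ev}+x^{\od}$ for the decomposition by the parity of the power of $s$. For $\cO=\R[s]$ these are the modules $\hat R,\hat C$ of~\cite{KS}.

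For a closed form $\gamma$ on $X$ of total degree $2$, not involving $s$, put
\begin{equation}\label{eq:mk}
\m^\gamma_k(x_1,\dots,x_k)=\delta_{k,1}dx_1+(-1)^{1+\sum_jj(|x_j|+1)}\sum_{\beta,l}\frac{T^\beta}{l!}(evb_0)_*\Big(\bigwedge_{j=1}^levi_j^*\gamma\wedge\bigwedge_{j=1}^kevb_j^*x_j\Big),
\end{equation}
extended to inputs involving $s$ by~\eqref{eq:ext} below. For $b$ of degree $1$ put
\[
\m^\gamma(b)=\sum_{k\ge0}\m_k^\gamma(b^{\otimes k}),\qquad
\Omega(\gamma,b)=\sum_{k\ge0}\frac{\langle\m_k^\gamma(b^{\otimes k}),b\rangle}{k+1},\qquad
\langle x,y\rangle=(-1)^{|y|}\Big(\int_Lxy\Big)^{\od}.
\]
When $[L]\ne0$, fix a class $[\eta]\in H^n(X;\R)$ with $\int_L\eta=1$.

\begin{dfn}\label{dfn:pair}
A \textbf{Laurent bounding pair} $(\gamma,b)$ consists of the following.
\begin{enumerate}
\item A form $\gamma=\tau\eta+\gamma_+$, where $\eta$ represents $[\eta]$ and $\gamma_+\in\mI_Q\otimes A^*(X)$ is closed of degree $2$.
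\item An element $b\in C_\K$ of degree $1$, whose residue is a constant plus an $n$-form, such that
\[
\m^\gamma(b)=c\cdot1\qquad\text{for some }c\in R_\K^{\ev}.
\]
\end{enumerate}
It is \textbf{point-like} if $\int_Lb^{\od}=s$.
\end{dfn}

The series converge by Lemma~\ref{lm:conv}. Gauge equivalence $\sim$, which allows $J$ to vary, is defined in Section~\ref{ssec:gauge}.

\begin{thmI}[Invariance of the superpotential]\label{thm:inv}
Gauge equivalent Laurent bounding pairs have the same superpotential $\Omega$.
\end{thmI}

Let $(R_\K^*)_0^{\ev}$ denote the units of degree zero that are even in $s$. Lemma~\ref{lm:rho} shows that there is a map
\[
\varrho:\{\text{Laurent bounding pairs}\}/\!\sim\ \longrightarrow\ (\mI_Q\otimes H^*(X;\R))_2\times(R_\K^*)_0^{\ev},\qquad
[\gamma,b]\mapsto\Big([\gamma_+],\ s^{-1}\!\int_Lb^{\od}\Big).
\]

\begin{thmI}[Classification of bounding pairs -- homologically non-trivial case]\label{thm:main}
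If $[L]\ne0$ in $H_n(X;\R)$, then $\varrho$ is bijective.
\end{thmI}

\subsubsection{Open Gromov-Witten invariants}
Let $W=\ker\big(\int_L:H^*(X;\R)\to\R\big)$. For $\Gamma\in(\mI_Q\otimes W)_2$, choose a point-like pair with $[\gamma_+]=\Gamma$. By Theorems~\ref{thm:inv} and~\ref{thm:main},
\[
\Omega^\circ(\Gamma):=\Omega(\gamma,b)+\frac{\tau^2}{4s}
\]
does not depend on the pair or on $J$.

\begin{dfn}
Let $\Gamma_0,\dots,\Gamma_N$ be a homogeneous basis of $W$, and take $|t_j|=2-|\Gamma_j|$ and $\Gamma=\sum t_j\Gamma_j$. The \textbf{open Gromov-Witten invariants} $\ogw_{\beta,k}:W^{\otimes l}\to\R((\tau))$ are the multilinear maps given by
\[
\ogw_{\beta,k}(\Gamma_{j_1},\dots,\Gamma_{j_l})=k!\,[T^\beta s^k]\ \partial_{t_{j_1}}\!\cdots\partial_{t_{j_l}}\Omega^\circ(\Gamma)\big|_{t=0}.
\]
\end{dfn}

The coefficient of $\tau^m$ vanishes unless $n-3+\mu(\beta)+k+2l=kn+m(n-2)+\sum_a|\Gamma_{j_a}|$. So for $n>2$ each invariant is a single real number times a power of $\tau$. The next theorem says that only non-negative numbers $k$ of boundary points occur, and that the choice of $[\eta]$ is merely a choice of coordinates on $H^*(X;\R)$.

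\begin{thmI}[Form of the superpotential]\label{thm:form}
The series $\Omega^\circ(\Gamma)$ contains no negative power of $s$. For $\Gamma=\sum t_j\Gamma_j$, replacing $[\eta]$ by $[\eta]+\sum_{|\Gamma_j|=n}a_j\Gamma_j$ changes $\Omega^\circ(\Gamma)$ by the substitution $t_j\mapsto t_j+a_j\tau$.
\end{thmI}

\subsubsection{Comparison with the invariants of Kosloff and Solomon}
Let $A^*(X,L)$ consist of the forms on $X$ whose restriction to $L$ is a constant function. We call the bounding pairs of~\cite{KS} \textbf{ordinary}. Such a pair consists of a closed $\gamma_+\in(\mI_Q\otimes A^*(X,L))_2$ and an element $b\in C_{\R[s]}$ of degree $1$, with residue an $n$-form, such that $\m^{\gamma_+}(b)\in R_{\R[s]}^{\ev}\cdot1$. It is a \textbf{unit} pair if $s^{-1}\int_Lb^{\od}$ is a unit, and point-like if this unit is $1$.

A \textbf{real spin setting} consists of a spin structure on $L$ and an anti-symplectic involution $\phi$ of $X$ that fixes $L$ pointwise and acts on $\Pi$ by $-1$. In such a setting $J$ is taken from a connected subset of $\J$ on which $\phi^*J=-J$, and the $t_j$ have even degree. Extend $\phi^*$ to the coefficients by
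\[
\phi^*T^\beta=(-1)^{\mu(\beta)/2}T^\beta,\quad \phi^*t_j=(-1)^{|t_j|/2}t_j,\quad\phi^*\tau=-\tau,\quad\phi^*s^k=(-1)^{k(k+1)/2}s^k.
\]
An element $x$ is \textbf{real} if $\phi^*x=-x$. For $n\equiv2\pmod4$ the action on $s^k$ is that of~\cite{KS}. For $n\equiv0\pmod4$ their convention gives $\phi^*s=s$, which excludes real point-like cochains. We keep $\phi^*s=-s$, as~\cite{ST21} does for a graded-commutative parameter.

\begin{thmI}[Absence of poles]\label{thm:reg}
Suppose $[L]\ne0$, let $\gamma_+\in(\mI_Q\otimes A^*(X,L))_2$ be closed, and assume one of the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $H^j(L;\R)=0$ for $0<j<n$.
\item The $t_j$ have even degree, and $H^j(L;\R)=0$ for even $j$ with $0<j<n$.
\item The setting is real spin, $4\mid n$, the class $[\eta]$ is $\phi$-invariant, $\gamma_+$ is real, and $H^j(L;\R)=0$ for $4\mid j$ with $0<j<n$.
\end{enumerate}
Then there is an ordinary bounding pair $(\gamma_+,b)$ with $\int_Lb=s$. The series $\Omega^\circ([\gamma_+])$ has no pole at $\tau=0$, and every ordinary point-like pair $(\gamma_+,b)$ satisfies
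\[
\Omega(\gamma_+,b)=\Omega^\circ([\gamma_+])\big|_{\tau=0}.
\]
In case \textup{(c)}, both statements about ordinary pairs refer to real pairs.
\end{thmI}

\begin{cor}\label{cor:KS}
If $[L]\ne0$ and the invariants of~\cite{KS} are defined, they are the values of $\ogw_{\beta,k}$ at $\tau=0$.
\end{cor}

Thus, when $[L]\ne0$, the involution, the spin structure and the restrictions on $n$ and on the odd cohomology in~\cite[Theorem~3]{KS} are not needed to define the invariants. The condition on $H^*(L)$ is empty in~(b) for $n=2$ and in~(c) for $n=4$.

The next theorem supplies the even dimensions missing from~\cite[Theorem~3]{KS}, with no enlargement of coefficients. It answers, over $\R$, a question of Kosloff~\cite{Ko} about the use of the involution in these dimensions. Its hypothesis is the one used in~\cite{ST21} for a graded-commutative parameter.

\begin{thmI}[Classification of bounding pairs -- real spin case]\label{thm:real}
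In a real spin setting with $4\mid n$, assume $H^j(L;\R)\simeq H^j(S^n;\R)$ for $j\not\equiv2\pmod4$. Then $[\gamma_+,b]\mapsto([\gamma_+],s^{-1}\int_Lb^{\od})$ is a bijection
\[
\{\text{real ordinary unit bounding pairs}\}/\!\sim\ \longrightarrow\ \big(\mI_Q\otimes H^*(A^*(X,L))\big)_2^{-\phi^*}\times(R_{\R[s]}^*)_0^{\ev}.
\]
\end{thmI}

\subsubsection{Necessity of the hypotheses}
One would like a point-like family for every $L$, or at least for every real spin $L$. This is impossible, whatever algebra is used for the parameter.

\begin{thmI}[Non-existence]\label{thm:no}
Use the standard complex structures in the following examples.
\begin{enumerate}
\item Let $n\ge4$ and $L=\RP^3\times(\RP^1)^{n-3}\subset\CP^3\times(\CP^1)^{n-3}$, where lines in $\CP^3$ have smaller area than the factors $\CP^1$. This is a real spin setting with $[L]=0$. Let $\gamma\in\mI_Q\otimes A^*(X)$ be closed of degree $2$. Let $b$ have degree $1$, coefficients $b_\lambda$ over a graded associative algebra $S$, and residue a constant plus an $n$-form $b_n$. If $\m^\gamma(b)$ is a multiple of $1$, then $\int_Lb_n$ is a sum of graded commutators. In particular, there is no point-like bounding cochain over $\R[s]$ or $\K$.
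\item The diagonal $L\subset\CP^m\times\overline{\CP^m}$ with $m\ge2$ has $[L]\ne0$ but admits no ordinary unit bounding pair.
\end{enumerate}
\end{thmI}

So some hypothesis is needed when $[L]=0$, and we do not improve on~\cite[Theorem~3]{KS} in that case.

\subsection{General notation}
Write $I=[0,1]$, with coordinate $r$, and $j_0,j_1$ for the inclusions of the ends of a cylinder. Elements are homogeneous, $|\cdot|$ is the total degree, and tensor products with $Q$ are completed. The words \emph{even} and \emph{odd}, applied to elements of $R_\cO$ or $C_\cO$, refer to the power of $s$. Let $\nu(x)$ be the least $\nu(\lambda)$ with $x_\lambda\ne0$, and let $F^E$ denote the elements with $\nu\ge E$. Our modules are complete for this filtration, and an element of $R_\cO$ is a unit exactly when its residue is.

\section{Fukaya $A_\infty$ algebras}\label{sec:fukaya}

\subsection{Construction and pseudoisotopies}
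Let $P$ be a point or $I$. If $P=I$, choose a path $\{J_r\}$ in $\J$ and use the moduli spaces of the family, with evaluation maps to $I\times L$ and $I\times X$. Formula~\eqref{eq:mk} then defines operations for closed $\gamma$ on $P\times X$. Define $C_\cO(P)$ and $R_\cO(P)$ using forms on $P\times L$ and on $P$. We regard $R_\cO(P)$ as a subring of $C_\cO(P)$ and call its elements \emph{scalars}. Integration $p_*$ over the fibers of $P\times L\to P$ is linear over scalars and commutes with $d$. Put $\langle x,y\rangle=(-1)^{|y|}(p_*(xy))^{\od}$.

Following~\cite{KS}, powers of $s$ are extracted by the rule
\begin{equation}\label{eq:ext}
\m_k^\gamma(s^{a_1}x_1,\dots,s^{a_k}x_k)=(-1)^{\sum_ja_j(1+\sum_{i<j}(|x_i|+1))}s^{a_1+\dots+a_k}\m_k^\gamma(x_1,\dots,x_k).
\end{equation}
We drop $\gamma$ from the notation when it is fixed, and write $\m_k=\sum_\beta T^\beta\m_k^\beta$.

\begin{prop}[\cite{ST22,KS}]\label{prop:facts}
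The operations satisfy the $A_\infty$ relations and commute with $j_0^*,j_1^*$. Moreover, the following hold.
\begin{enumerate}
\item\label{it:zero} $\m_0^{\beta_0}=-i^*\gamma$, $\m_1^{\beta_0}=d$, $\m_2^{\beta_0}(x,y)=(-1)^{|x|}xy$, and $\m_k^{\beta_0}=0$ for $k>2$.
\item\label{it:unit} For $\beta\ne\beta_0$, the operation $\m_k^\beta$ vanishes if some input is a scalar.
\item\label{it:cyc} $\langle x,y\rangle=(-1)^{(|x|+1)(|y|+1)+1}\langle y,x\rangle$, and for $k\geq1$,
\[
\langle\m_k(x_1,\dots,x_k),y\rangle=(-1)^{(|y|+1)\sum_j(|x_j|+1)}\langle\m_k(y,x_1,\dots,x_{k-1}),x_k\rangle+\delta_{k,1}d\langle x_1,y\rangle.
\]
\item\label{it:top} If $P$ is a point and $\beta\ne\beta_0$, then $\int_L\m_k^\beta(x_1,\dots,x_k)=0$.
\end{enumerate}
\end{prop}

Without $s$, and with the full Poincar\'e pairing, these statements are proved in~\cite[Sections 2--4]{ST22} for the operators $\mathfrak q_{k,l}$, whose interior inputs are arbitrary forms on $X$. We do not use the further axiom $\int_L\m_0=0$, which fails for our $\gamma$. The statements persist after adjoining $s^{\pm1}$ by~\cite[Section~2.3]{KS}, because $x\mapsto x^{\od}$ kills the graded commutators of $\R[s,s^{-1}]$.

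\subsection{Convergence}
Call $(\gamma,b)$ \emph{admissible} if $\gamma=\tau\eta+\gamma_+$ with $\eta$ a closed $n$-form on $P\times X$, possibly zero, and $\gamma_+$ closed of degree $2$ with coefficients in $\mI_Q$, and if $b\in C_\K(P)$ has degree $1$ and residue $u+b_n$ with $u\in\K$ and $b_n$ an $n$-form. By Gromov compactness we can choose $\epsilon>0$ that is at most $\nu(\gamma_+)$, $\nu(b-\bar b)$ and the area of every non-constant stable disk. Put
\[
\m_1^b(x)=\sum_{k,l\ge0}\m_{k+l+1}(b^{\otimes k},x,b^{\otimes l}).
\]

\begin{lm}\label{lm:conv}
For admissible $(\gamma,b)$, the series $\m(b)$, $\m_1^b(x)$ and $\Omega(\gamma,b)$ converge.
\end{lm}
\begin{proof}
Consider the terms of filtration at most $E$. Only finitely many $\beta$ contribute, and there are at most $E/\epsilon$ inputs $\gamma_+$ or $b-\bar b$. The input $u$ matters only for $\beta=\beta_0$, where $k\le2$. The form degree of the output is $2-\mu(\beta)$, plus $j-1$ for each boundary input of form degree $j$, plus $j-2$ for each interior input of form degree $j$. It is at most $n+1$. Hence the number of inputs $b_n$ is bounded, and for $n>2$ so is the number of inputs $\tau\eta$. For $n=2$ the remaining sum over the number of inputs $\tau\eta$ converges as a series in $\tau$.
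\end{proof}

The same bounds justify the rearrangements of series below. Let $\n(b)$ and $\n_1^b(x)$ be the parts of $\m(b)$ and $\m_1^b(x)$ that come from $\beta\ne\beta_0$. They do not change when a scalar is added to $b$. For $b,b'$ with the same residue,
\begin{equation}\label{eq:est}
\nu(\n(b))\ge\epsilon,\qquad\nu(\n(b)-\n(b'))\ge\nu(b-b')+\epsilon,\qquad\nu(\n_1^b(x))\ge\nu(x)+\epsilon.
\end{equation}

\begin{lm}\label{lm:id}
For admissible $(\gamma,b)$ and every even scalar $c$,
\begin{align}
\m(b)&=db-(b^{\od})^2-i^*\gamma+\n(b),\label{eq:mb}\\
\m_1^b(x)&=dx-2b^{\od}x^{\od}+\n_1^b(x),\qquad \m_1^b(c)=dc,\label{eq:m1b}\\
\m_1^b(\m(b))&=0,\label{eq:bianchi}\\
(p_*\m(b))^{\od}&=d\,p_*b^{\od}.\label{eq:int}
\end{align}
\end{lm}
\begin{proof}
Even elements are graded central, while $[x,y]=2xy$ for odd elements $x,y$. Hence $[b,x]=2b^{\od}x^{\od}$ and $b^2=(b^{\od})^2$. Now~\eqref{eq:mb} and~\eqref{eq:m1b} follow from parts~\eqref{it:zero} and~\eqref{it:unit} of Proposition~\ref{prop:facts}. Equation~\eqref{eq:bianchi} is the sum of the $A_\infty$ relations with all inputs equal to $b$. For~\eqref{eq:int}, note that $(b^{\od})^2$ and $\m_0$ are even. For $k\ge1$ and $\beta\ne\beta_0$, parts~\eqref{it:cyc} and~\eqref{it:unit} give
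\[
(p_*\m_k^\beta(b^{\otimes k}))^{\od}=\langle\m_k^\beta(b^{\otimes k}),1\rangle=\langle\m_k^\beta(1,b^{\otimes(k-1)}),b\rangle=0.\qedhere
\]
\end{proof}

\subsection{Bounding cochains and gauge equivalence}\label{ssec:gauge}
A \textbf{Laurent bounding pair over $P$} is an admissible pair such that $p_*i^*\eta=1$ and $\m(b)$ is an even scalar. Two Laurent bounding pairs are \textbf{gauge equivalent} if they are the restrictions by $j_0^*$ and $j_1^*$ of a Laurent bounding pair over $I$. For ordinary pairs, gauge equivalence is defined in~\cite{KS} in the same way, with $\eta=0$, with coefficients in $\R[s]$, and with $A^*(I\times X,I\times L)$ in place of $A^*(I\times X)$.

\begin{lm}\label{lm:res}
Let $(\gamma,b)$ be a Laurent bounding pair over $P$ and put $\alpha=i^*\eta$. There is an odd unit $\sigma\in\K$ of degree $1-n$ such that
\begin{equation}\label{eq:res}
\bar b=u+\sigma\alpha,\qquad u=-\frac{\tau}{2\sigma}.
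\end{equation}
\end{lm}
\begin{proof}
Write $\bar b=u+b_n$. Both terms are odd for degree reasons, and $b_n^2=0$ since $2n>n+1$. The $n$-form component of the residue of~\eqref{eq:mb} gives $2ub_n=-\tau\alpha$. Applying $p_*$ gives $2u\,p_*b_n=-\tau$. So $u$ is a unit, and $b_n=\sigma\alpha$ with $\sigma=-\tau/2u$.
\end{proof}

\begin{lm}\label{lm:rho}
The map $\varrho$ is well defined.
\end{lm}
\begin{proof}
The residue of $\int_Lb^{\od}$ is the unit $\sigma$. For a pair over $I$, the closed form $\gamma_+$ has cohomologous restrictions to the two ends. By~\eqref{eq:int} the scalar $p_*b^{\od}$ is closed, so it has the same value at the two ends.
\end{proof}

\subsection{Anti-symplectic involutions}
\begin{lm}\label{lm:real}
Consider a real spin setting with $4\mid n$, and coefficients in $\cO=\R[[\tau]][s]$.
\begin{enumerate}
\item If $(\gamma,b)$ is admissible and real, then $\m^\gamma(b)$ is real.
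\item An element $v+sw$ of degree $2$, with $v,w$ even, is real if and only if $v$ has only form degrees $0\pmod4$ and $w$ has only form degrees $1\pmod4$.
\end{enumerate}
\end{lm}
\begin{proof}
For real $\gamma$ and inputs without $s$,
\[
\phi^*\m_k(x_1,\dots,x_k)=(-1)^{1+k+\sum_{i<j}(|x_i|+1)(|x_j|+1)}\m_k(\phi^*x_k,\dots,\phi^*x_1)
\]
by~\cite[Propositions 4.5 and 4.13]{ST21}. This identity records the effect of $\phi$ on the orientation of $\M_{k+1,l}(\beta)$, and the restriction of $\gamma$ to $L$ plays no role in it. Since $\phi^*(s^{a+a'})=(-1)^{aa'}\phi^*(s^{a'})\phi^*(s^a)$, the map $\phi^*$ is a graded anti-automorphism of $\R[s]$. So the identity extends to all inputs by~\cite[Section~2.4]{KS}. Taking $x_j=b$ gives~(1).

We have $|\tau|\equiv|s^2|\equiv2$ and $|s|\equiv1\pmod4$. Hence $\phi^*$ multiplies a product of $T^\beta,t_j,\tau,s^2$ of degree $2k$ by $(-1)^k$. It acts trivially on forms on $P\times L$, and $\phi^*(sw)=-s\phi^*w$ for even $w$. This gives~(2).
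\end{proof}

\section{Classification of bounding pairs}

\subsection{Existence of bounding cochains}
Fix $\gamma=\tau\eta+\gamma_+$ on $P\times X$, and suppose that $\alpha=i^*\eta$ satisfies $p_*\alpha=1$. The following lemma replaces obstruction theory.

\begin{lm}\label{lm:lin}
Let $\bar b$ be as in~\eqref{eq:res}. For each even $z\in C_\K(P)$ there are a unique odd $x\in C_\K(P)$ and a unique even scalar $c$ such that
\[
2\bar bx+c=z,\qquad p_*x=0.
\]
They satisfy $\nu(x),\nu(c)\ge\nu(z)$.
\end{lm}
\begin{proof}
Since $\alpha^2=0$, the element $\bar b$ has the inverse $u^{-1}-u^{-2}\sigma\alpha$. The first equation says $x=\frac12\bar b^{-1}(z-c)$. The second then says $p_*(\bar b^{-1}z)=-u^{-2}\sigma c$. This determines $c$, because $u^{-2}\sigma$ is a unit of $\K$. All the operations used preserve the filtration.
\end{proof}

\begin{prop}\label{prop:exist}
Let $a\in R_\K$ be an odd unit of degree $1-n$. Let $y\in C_\K(P)$ be even of degree $1$ with $\nu(y)>0$. There is a unique $b$ such that $(\gamma,b)$ is a Laurent bounding pair over $P$ with
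\[
b^{\ev}=y,\qquad p_*b^{\od}=a.
\]
\end{prop}
\begin{proof}
Put $\sigma=\bar a$ and define $u,\bar b$ by~\eqref{eq:res}. By Lemma~\ref{lm:res}, any solution has the form
\[
b=\bar b+g+y+x,\qquad g=(a-\sigma)\alpha,
\]
where $x$ is odd of degree $1$ with $p_*x=0$ and $\nu(x)>0$. Choose $\epsilon>0$ that is at most $\nu(g),\nu(y),\nu(\gamma_+)$ and the area of every non-constant disk.

We first solve the even part of the equation. Since $\bar b^2=u^2-\tau\alpha$, equation~\eqref{eq:mb} gives
\[
\m(b)^{\ev}=-u^2-2\bar bx+N(x),\qquad N(x)=dy-2\bar bg-(g+x)^2-i^*\gamma_++\n(b)^{\ev}.
\]
The term $dx$ is odd and so does not appear. Thus $\m(b)^{\ev}$ is a scalar if and only if $2\bar bx+c=N(x)$ for some even scalar $c$. By~\eqref{eq:est}, for $x,x'\in F^\epsilon$ we have
\[
N(x)\in F^\epsilon,\qquad\nu(N(x)-N(x'))\ge\nu(x-x')+\epsilon.
\]
Compose $N$ with the linear map $z\mapsto x$ of Lemma~\ref{lm:lin}. The result is a contraction of the complete space of odd $x\in F^\epsilon$ of degree $1$ with $p_*x=0$. It has a unique fixed point. Since $\epsilon$ may be decreased at will, there is no other solution with $\nu(x)>0$.

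It remains to show that the odd part of the equation holds automatically. Write $\m(b)=c'+o$, with $c'$ an even scalar and $o$ odd. By~\eqref{eq:int}, $p_*o=da=0$. By~\eqref{eq:bianchi} and~\eqref{eq:m1b}, $dc'+\m_1^b(o)=0$. The even part of this equation reads
\[
2\bar bo-dc'=-2(g+x)o+\n_1^b(o)^{\ev}.
\]
The right-hand side has filtration at least $\nu(o)+\epsilon$. Lemma~\ref{lm:lin} now gives $\nu(o)\ge\nu(o)+\epsilon$, so $o=0$.
\end{proof}

\begin{rem}
For $y=0$ and $a=s$ the construction involves no choices. Each coefficient of $\Omega$ is therefore given by an explicit recursion in integrals over the spaces $\M_{k+1,l}(\beta)$.
\end{rem}

\subsection{Gauge equivalence of bounding pairs}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Surjectivity is Proposition~\ref{prop:exist} with $P$ a point and $y=0$.

For injectivity, let $(\gamma,b)$ and $(\gamma',b')$ be pairs for $J$ and $J'$ with $[\gamma_+]=[\gamma_+']$ and $\int_Lb^{\od}=\int_Lb'^{\,\od}=a$. Write $\eta'-\eta=d\xi$ and $\gamma_+'-\gamma_+=d\xi_+$, where $\xi_+$ has coefficients in $\mI_Q$. The forms
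\begin{equation}\label{eq:interp}
\tilde\eta=(1-r)\eta+r\eta'+dr\wedge\xi,\qquad\tilde\gamma_+=(1-r)\gamma_++r\gamma_+'+dr\wedge\xi_+
\end{equation}
are closed, and $p_*i^*\tilde\eta=1$. Join $J$ to $J'$ in $\J$. Apply Proposition~\ref{prop:exist} over $I$ to $\tau\tilde\eta+\tilde\gamma_+$, to $a$, and to $y=(1-r)b^{\ev}+rb'^{\,\ev}$, obtaining $\tilde b$. Then $j_0^*\tilde b$ is a bounding cochain for $\gamma$ with the same even part and the same odd integral as $b$. The uniqueness statement over a point gives $j_0^*\tilde b=b$. Likewise $j_1^*\tilde b=b'$.
\end{proof}

\subsection{Bounding cochains without poles}\label{ssec:nopoles}
In this subsection $P$ is a point, $\int_L\gamma_+=0$, $\alpha=i^*\eta$ and $u=-\tau/2s$. We consider two situations.
\begin{enumerate}[label=(\Roman*)]
\item $\cO=\R((\tau))[s]$, with no hypothesis on $H^*(L)$.
\item $\cO=\R[[\tau]][s]$, and one of (a), (b), (c) of Theorem~\ref{thm:reg} holds.
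\end{enumerate}
In case~(c) we take $\eta$ to be $\phi$-invariant, so that $\gamma$ is real. All elements given or produced by the next two statements are then understood to be real.

For $b\in C_\cO$ of degree $1$ with residue $s\alpha$, write $b^{\od}=sw$ and define
\begin{equation}\label{eq:mprime}
\m'(b):=\m(u+b)+u^2=\m(b)+\tau w\in C_\cO.
\end{equation}
Its residue is zero, and it is real in case~(c) by Lemma~\ref{lm:real}. If $\int_Lb^{\od}=s$, then~\eqref{eq:mb} and Proposition~\ref{prop:facts}\eqref{it:top} give
\begin{equation}\label{eq:div}
\int_L\m'(b)=-s^2\int_Lw^2-\tau+\tau\int_Lw=-s^2\int_Lw^2.
\end{equation}
By~\eqref{eq:m1b}, the operator $\m_1^{u+b}$ agrees, up to terms that raise the filtration by $\epsilon$, with the differential
\begin{equation}\label{eq:fd}
\fd(v+sw)=dv+(\tau-2s^2\alpha)w-s\,dw,\qquad v,w\text{ even}.
\end{equation}
In case~(c), $\fd$ commutes with $\phi^*$. Fix a linear right inverse $h$ of $d$ on exact forms, of degree $-1$, and apply it coefficientwise. It also commutes with $\phi^*$.

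\begin{lm}\label{lm:step}
Let $\kappa\in\{0,1\}$. Let $e\in\tau^\kappa C_\cO$ have degree $2$, with $\fd e=0$ and $\int_Le\in s^2R_\cO^{\ev}$. There is $x\in\tau^\kappa C_\cO$ of degree $1$, with $\nu(x)\ge\nu(e)$ and $\int_Lx=0$, such that $e+\fd x$ is an even scalar.
\end{lm}
\begin{proof}
Write $e=v+sw$. Then $dw=0$, and $(\tau-2s^2\alpha)w=-dv$ is exact. Multiplying by $\tau+2s^2\alpha$ shows that $\tau^2w$ is exact. Hence $w$ is exact, because exactness is checked coefficient by coefficient. Put $x_1=s\,hw$. It has no component of form degree $n$, so $\int_Lx_1=0$. The element
\[
e_1=e+\fd x_1=v+(\tau-2s^2\alpha)hw
\]
is even and closed, and $\int_Le_1\in s^2R_\cO^{\ev}$. So we may write
\[
e_1=c+2s^2f\alpha+e_{\mathrm{top}}+e_{\mathrm{mid}},
\]
where $c,f\in\tau^\kappa R_\cO^{\ev}$, where $e_{\mathrm{top}}$ is an exact $n$-form, and where $e_{\mathrm{mid}}$ is closed with form degrees strictly between $0$ and $n$. Put $x_2=sf-he_{\mathrm{top}}$. Then
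\[
e_1+\fd x_2=c+\tau f+e_{\mathrm{mid}}.
\]

In situation~(I), put $x_3=-\tau^{-1}se_{\mathrm{mid}}$. Then $\fd x_3=-e_{\mathrm{mid}}$, since $\alpha e_{\mathrm{mid}}=0$.

In situation~(II), the form $e_{\mathrm{mid}}$ is exact. This is clear in case~(a). In case~(b) it has only even form degrees, since $R_\cO^{\ev}$ lies in even degrees. In case~(c) it is real, so its form degrees are divisible by $4$ by Lemma~\ref{lm:real}. Put $x_3=-he_{\mathrm{mid}}$.

In both situations $x=x_1+x_2+x_3$ has the required properties. For reality in case~(c), note that $s^2f$ is real exactly when $sf$ is.
\end{proof}

\begin{prop}\label{prop:poly}
Let $\kappa\in\{0,1\}$. Let $b_0\in C_\cO$ have degree $1$, residue $s\alpha$ and $\int_Lb_0^{\od}=s$. Suppose that $\m'(b_0)-c_0\in\tau^\kappa C_\cO$ for an even scalar $c_0$ with $\nu(c_0)>0$. Then there is $b\in b_0+\tau^\kappa C_\cO$, with the same residue and the same integral as $b_0$, such that $\m'(b)$ is an even scalar. In particular, $(\gamma,u+b)$ is a point-like Laurent bounding pair.
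\end{prop}
\begin{proof}
Choose $\epsilon$ for $(\gamma,b_0)$ with $\epsilon\le\nu(c_0)$. Suppose inductively that $b$ has the required residue and integral, that $b-s\alpha\in F^\epsilon$, and that
\[
e:=\m'(b)-c\in\tau^\kappa C_\cO\cap F^E
\]
for an even scalar $c$ and some $E\ge\epsilon$. This holds at the start with $E=\epsilon$. Let $e'$ be the sum of the terms $\lambda e_\lambda$ with $\nu(\lambda)<E+\epsilon$.

By~\eqref{eq:bianchi}, $\m_1^{u+b}(e)=0$, so $\fd e'=0$. By~\eqref{eq:div}, $\int_Le'\in s^2R_\cO^{\ev}$. Let $x$ be given by Lemma~\ref{lm:step} for $e'$. Then
\[
\m'(b+x)-\m'(b)-\fd x\in\tau^\kappa C_\cO\cap F^{E+\epsilon}.
\]
So $b+x$ and $c+(e'+\fd x)$ satisfy the inductive hypothesis with $E+\epsilon$ in place of $E$. The corrections tend to zero, and we pass to the limit.
\end{proof}

In situation~(II), take $\kappa=0$, $b_0=s\alpha$ and $c_0=0$, and then set $\tau=0$ in~\eqref{eq:mprime}. This gives the following.

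\begin{cor}\label{cor:ord}
Under the hypotheses of Theorem~\ref{thm:reg} there is an ordinary bounding pair $(\gamma_+,b)$ with $\int_Lb=s$, which is real in case~\textup{(c)}.
\end{cor}

\subsection{The real spin case}
\begin{proof}[Proof of Theorem~\ref{thm:real}]
The map is well defined by the argument of Lemma~\ref{lm:rho}. For $a\in(R_{\R[s]}^*)_0^{\ev}$, the substitution $s\mapsto sa$ is an automorphism that commutes with the operations and with $\phi^*$. So it suffices to treat point-like pairs.

The hypothesis gives $\chi(L)\ge2$, so $[L]\ne0$. Averaging gives a $\phi$-invariant $\eta$. Surjectivity now follows from case~(c) of Corollary~\ref{cor:ord}.

For injectivity, let $(\gamma_+,b)$ and $(\gamma_+',b')$ be real point-like pairs with the same class $[\gamma_+]$, and with residues $s\alpha$ and $s\alpha'$. Define $\tilde\gamma_+$ by~\eqref{eq:interp}, using a real primitive $\xi_+$ in $\mI_Q\otimes A^*(X,L)$. Write $\alpha'-\alpha=d\xi$, and start from
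\[
\tilde b=(1-r)b+rb'+s\,dr\wedge\xi.
\]
This element is real, has end values $b$ and $b'$, and satisfies $p_*\tilde b^{\od}=s$. Its residue is $s\tilde\alpha$ with $\tilde\alpha$ closed and $p_*\tilde\alpha=1$, so $\nu(\m(\tilde b))>0$. We correct $\tilde b$ order by order as in Proposition~\ref{prop:poly}, keeping all these properties. Now $\fd$ is given by~\eqref{eq:fd} with $\tau=0$ and $\tilde\alpha$ in place of $\alpha$. We choose $h$ on the complex of forms that vanish on $\partial I\times L$. The cohomology of this complex in degree $j$ is $H^{j-1}(L;\R)$.

Suppose $\m(\tilde b)-c\in F^E$ for a constant even scalar $c$, and let $e'=v+sw$ be its truncation below $E+\epsilon$. It is real, and $\fd e'=0$, that is,
\[
dw=0,\qquad dv=2s^2\tilde\alpha w.
\]
So the $0$-form part of $v$ is constant, and we absorb it into $c$. The end values of $\m(\tilde b)$ are even scalars, so $v$ and $w$ now vanish on $\partial I\times L$.

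By Lemma~\ref{lm:real}, $w$ has form degrees $1\pmod4$. By hypothesis, its relative class can be non-zero only in degrees $1$ and $n+1$. The first component vanishes because $\tilde\alpha w$ is relatively exact, and multiplication by $\tilde\alpha$ is an isomorphism from relative cohomology of degree $1$ to that of degree $n+1$. The second vanishes because $p_*w=0$ by~\eqref{eq:int}.

Put $x_1=s\,hw$. The function $p_*hw$ has derivative $p_*w=0$ and vanishes at the ends, so $p_*x_1=0$. The form $e_1=e'+\fd x_1$ is even, closed, relative and real. Its form degrees are thus divisible by $4$. Since $H^j(L;\R)=0$ for $j\equiv3\pmod4$, it is relatively exact. Adding $x_1-he_1$ to $\tilde b$ achieves $\m(\tilde b)-c\in F^{E+\epsilon}$. The limit of these corrections is a gauge equivalence.
\end{proof}

\section{Superpotential}

\subsection{Invariance under pseudoisotopy}
\begin{proof}[Proof of Theorem~\ref{thm:inv}]
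We follow the argument of~\cite{KS}. Let $(\gamma,b)$ be a Laurent bounding pair over $I$. For $\rho\in[0,1]$, the pair $(\gamma,\rho b)$ is admissible. Put $M_\rho=\m(\rho b)$. By the proof of Lemma~\ref{lm:conv}, the coefficient of each monomial in $M_\rho$ is polynomial in $\rho$. The scalar
\[
\tilde\Omega=\int_0^1\langle M_\rho,b\rangle\,d\rho\in R_\K(I)
\]
restricts to the two superpotentials at the ends of $I$.

We have $\m_1^{\rho b}(M_\rho)=0$ and $\m_1^{\rho b}(b)=\partial_\rho M_\rho$. So Proposition~\ref{prop:facts}\eqref{it:cyc} gives
\[
0=\langle\m_1^{\rho b}(M_\rho),b\rangle=\langle\partial_\rho M_\rho,M_\rho\rangle+d\langle M_\rho,b\rangle.
\]
The pairing is symmetric in degree $2$, and therefore
\[
d\tilde\Omega=\tfrac12\langle M_0,M_0\rangle-\tfrac12\langle M_1,M_1\rangle.
\]
Both $M_0$ and $M_1$ are even, so both terms vanish. Hence $\tilde\Omega$ has equal values at the two ends.
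\end{proof}

\subsection{Comparison with ordinary bounding pairs}
\begin{lm}\label{lm:shift}
Let $b$ be given by Proposition~\ref{prop:poly}. Then $\Omega^\circ([\gamma_+])=\Omega(\gamma,b)$, and this series lies in $R_\cO$.
\end{lm}
\begin{proof}
By~\eqref{eq:mb} and Proposition~\ref{prop:facts}\eqref{it:unit},
\[
\int_L\m(b+\rho u)=\int_L\m(b)-2\rho us=\int_L\m(b)+\rho\tau.
\]
This vanishes at $\rho=1$, so it equals $(\rho-1)\tau$. By cyclicity,
\[
\partial_\rho\Omega(\gamma,b+\rho u)=\langle\m(b+\rho u),u\rangle=(1-\rho)\tau u.
\]
Integrating gives $\Omega(\gamma,u+b)=\Omega(\gamma,b)-\tau^2/4s$. Finally, $\Omega(\gamma,b)\in R_\cO$ because $b\in C_\cO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:form}]
For the first claim, apply Proposition~\ref{prop:poly} in situation~(I) with $b_0=s\alpha$, and then Lemma~\ref{lm:shift}.

For the second, let $\mathbf y$ be the list of those $t_j$ with $|\Gamma_j|=n$. Choose representatives $\gamma_j$ of the $\Gamma_j$, with $i^*\gamma_j=0$ when $|\Gamma_j|=n$. Give the variables $\mathbf y$ filtration zero, and replace $\K$ by $\K'=\R[[\tau,\mathbf y]][\tau^{-1},s^{\pm1}]$. Lemma~\ref{lm:conv} still holds, since the new inputs of filtration zero are $n$-forms with coefficients in $\mathbf y$ and can be treated like $\tau\eta$. They do not enter the energy zero terms. So the construction of Proposition~\ref{prop:exist} gives a point-like bounding cochain $b$ over $\K'$.

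Expanding $b$ in powers of $\mathbf y$ gives a point-like Laurent pair, which computes $\Omega^\circ(\Gamma)$. The substitution $t_j\mapsto t_j+a_j\tau$ is an automorphism of $\K'$ that fixes $s$ and $\tau$. It carries $(\gamma,b)$ to a point-like pair for the form $\eta+\sum a_j\gamma_j$, whose restriction to $L$ is again $\alpha$. It also carries the superpotential of the first pair to that of the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reg}]
Existence is Corollary~\ref{cor:ord}. Let $(\gamma_+,b_0)$ be any ordinary point-like pair, real in case~(c), with residue $s\alpha$ and with $\m^{\gamma_+}(b_0)=c_0$. Changing $\eta$ by an exact form, and averaging in case~(c), we may assume $i^*\eta=\alpha$. By~\eqref{eq:mprime}, $\m'(b_0)-c_0$ is divisible by $\tau$.

Proposition~\ref{prop:poly} with $\kappa=1$ gives $b\in C_{\R[[\tau]][s]}$ with $b|_{\tau=0}=b_0$. By Lemma~\ref{lm:shift}, $\Omega^\circ([\gamma_+])=\Omega(\gamma,b)$. This series has no pole, and its value at $\tau=0$ is $\Omega(\gamma_+,b_0)$.
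\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:KS}]
The invariants of~\cite{KS} are the coefficients of $\Omega(\gamma_+,b)$ for an ordinary point-like pair with $\gamma_+$ linear in the $t_j$. The hypothesis of~\cite[Theorem~2]{KS} is case~(a) of Theorem~\ref{thm:reg}, and that of~\cite[Theorem~3]{KS} implies case~(b). A linear substitution of the $t_j$ preserves point-like Laurent pairs. So the coefficients of $\Omega^\circ([\gamma_+])$ are the invariants $\ogw_{\beta,k}$ of the images of the constraints in $W$.
\end{proof}

\section{Examples}
All the pairs $(X,L)$ below are real loci of products of projective spaces, so the regularity assumption holds~\cite{ST22}. For the diagonal $L\subset M\times\overline M$, a disk with boundary on $L$ is the same as a sphere in $M$ cut along its equator.

\begin{proof}[Proof of Theorem~\ref{thm:no}]
(1) A circle factor bounds a disk, so $[L]=0$. The non-constant stable disks of least area are the halves of real lines in $\CP^3$, times a point of $(\RP^1)^{n-3}$. They form a connected family, of some class $\beta$ with $\mu(\beta)=4$. The map
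\[
(\mathrm{pr}_{\RP^3}\circ evb_0,\ evb_1):\M_{2,0}(\beta)\longrightarrow\RP^3\times L
\]
restricts on the interior to a double cover of the set where the two points of $\RP^3$ differ. The two sheets are the two orientations of the line through these points. The cover is connected, because the oriented lines through a point of $\RP^3$ form a $2$-sphere. So its degree is $\pm2$ for any orientation. If $\theta$ is the pull-back to $L$ of a volume form of mass $1$ on $\RP^3$, it follows that
\[
\int_L\m_1^\beta(\alpha)\,\theta=\pm2\int_L\alpha\qquad\text{for all }\alpha\in A^n(L),
\]
where $\gamma$ has been set to zero.

Consider the coefficient of the monomial $T^\beta$ in the equation $\int_L\m^\gamma(b)\,\theta=0$. The form $\gamma$ does not contribute, nor does $db$. The term $b^2=\frac12[b,b]$ contributes a sum of graded commutators. By minimality of the area and Proposition~\ref{prop:facts}\eqref{it:unit}, the only other terms are $\m_k^\beta(b_n^{\otimes k})$. These have form degree $k(n-1)-2$, which equals $n-3$ only for $k=1$. Thus $2\int_Lb_n$ is a sum of graded commutators. In $\R[s]$ and $\K$ all graded commutators are even, so $\int_Lb_n\ne s$.

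(2) Here $n=2m$ and $\chi(L)=m+1$, so $[L]\ne0$. The group $\Pi\simeq\Z$ is generated by the class $\beta$ of a line, and $\mu(\beta)=n+2$. Suppose $(\gamma_+,b)$ is an ordinary unit pair, and set $t=0$. The residue of $b$ is $s\alpha$ with $\int_L\alpha\ne0$.

Consider the coefficient of $T^\beta$ in $\m(b)$, in the positive form degree $n-2$. The term $b^2$ contributes only $n$-forms to this coefficient. The term $\m_k^\beta((s\alpha)^{\otimes k})$ has form degree $k(n-1)-n$, which equals $n-2$ only for $k=2$. So $\m_2^\beta(\alpha,\alpha)$ is exact. On the other hand, the space of triples of distinct collinear points of $\CP^m$ is a connected open subset of full measure in $\M_{3,0}(\beta)$. One line passes through two points, and it meets a hyperplane once. So the pairing of $\m_2^\beta(\alpha,\alpha)$ with the hyperplane class is $\pm(\int_L\alpha)^2\ne0$, a contradiction.
\end{proof}

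\begin{ex}\label{ex:S2}
Let $L\simeq S^2\times S^2$ be the diagonal for $M=\CP^1\times\CP^1$. It satisfies neither hypothesis of~\cite{KS}, but Theorems~\ref{thm:reg}(c) and~\ref{thm:real} apply. Take $\gamma_+=0$, and let $\alpha$ be the $SO(3)^2$-invariant volume form of mass $1$. Then $\m(s\alpha)$ is an invariant form, so it has only form degrees $0,2,4$, and it is even for degree reasons. The part of degree $4$ vanishes by Proposition~\ref{prop:facts}\eqref{it:top}. The part of degree $2$ vanishes by Lemma~\ref{lm:real}. The part of degree $0$ is constant. So $s\alpha$ is a real point-like bounding cochain.

Let $\beta$ be the class of curves of bidegree $(1,1)$. The space $\M_{3,0}(\beta)$ has the connected open subset $PGL_2(\mathbb C)^2$ of full measure, which the evaluation map embeds in $L^3$ with full measure. Hence $[T^\beta s^3]\Omega(0,s\alpha)=\pm\frac13$, and $\ogw_{\beta,3}=\pm2$.
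\end{ex}

\begin{ex}
The invariants can have poles. In Example~\ref{ex:S2}, choose $\eta$ and a closed $2$-form $\zeta$ on $X$ with $i^*\eta=\alpha$ and $(i^*\zeta)^2=2\alpha$. Take $\gamma=\tau\eta+t\zeta$, which is not real, and work in energy zero. The cochain $b=v+y\,i^*\zeta+s\alpha$, with odd scalars $v,y$, is bounding when $2vy=-t$ and $2vs+2y^2=-\tau$. Its superpotential is
\[
\int_L\big(\gamma b+\tfrac13b^3\big)=\tau v+2ty+v^2s+2vy^2=-\frac{\tau^2}{4s}+\frac{st^2}{\tau}+O(t^4).
\]
So $\ogw_{\beta_0,1}(\zeta,\zeta)=2/\tau$.
\end{ex}

\end{document}
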